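# Short proofs of the Carlson–Nakano theorems on restricted Lie algebra cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlson and Nakano proved two structure theorems for the cohomology ring of a restricted Lie algebra with zero $p$-map. One concerns one-dimensional central extensions, and the other characterizes the Cohen–Macaulay property. We prove both by showing that restricted cohomology maps onto ordinary cohomology. For the first, we lift cocycles by an explicit formula. For the second, we use the exactness of a Koszul complex.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge3$. All Lie algebras below are finite-dimensional and restricted, with $x^{[p]}=0$ for every $x$. For such an algebra $\mathfrak g$, put
$$R_{\mathfrak g}=H^*(u(\mathfrak g),k),\qquad L_{\mathfrak g}=H^*(\mathfrak g,k),\qquad S_{\mathfrak g}=S^*(V_{\mathfrak g}),$$
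where $V_{\mathfrak g}=(\mathfrak g^*)^{(1)}$ is placed in degree $2$. Let
$$\rho_{\mathfrak g}\colon R_{\mathfrak g}\to L_{\mathfrak g}$$
be the ring map induced by $U(\mathfrak g)\to u(\mathfrak g)$. Isomorphisms are understood to be graded and $k$-linear. We drop subscripts when the algebra is clear.

There is a natural multiplicative spectral sequence, concentrated in even columns,
$$E_2^{2i,j}=S^i(V)\otimes L^j\ \Longrightarrow\ R^{2i+j}.\tag{1}$$
See [FP1], [FP2] and [J, I.9]. Its left edge map is $\rho$. Its bottom edge map $S\to R$ makes $R$ an $S$-module.

The following are the two main general results of Carlson and Nakano [CN].

**Theorem A** ([CN, Theorem 3.5]). *Let $kz$ be a one-dimensional central ideal of $\mathfrak n$, and put $\mathfrak m=\mathfrak n/kz$. If $R_{\mathfrak m}\cong S_{\mathfrak m}\otimes L_{\mathfrak m}$ as rings, then $R_{\mathfrak n}\cong S_{\mathfrak n}\otimes L_{\mathfrak n}$ as $S_{\mathfrak n}$-modules. In particular, $R_{\mathfrak n}$ is Cohen–Macaulay.*

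**Theorem B** ([CN, Corollary 3.3]). *The ring $R_{\mathfrak n}$ is Cohen–Macaulay if and only if (1) collapses at $E_2$. In that case $\rho_{\mathfrak n}$ is onto, and the Poincaré series of $R_{\mathfrak n}$ is $f(t)/(1-t^2)^{\dim\mathfrak n}$, where $f$ is the Poincaré polynomial of $L_{\mathfrak n}$.*

### Previous work

For the nilradical of a Borel subalgebra, Friedlander and Parshall [FP1] proved collapse when $p$ exceeds the Coxeter number $h$. Drupieski, Nakano and Ngo [DNN] proved the ring isomorphism $R\cong S\otimes L$ when $p>2(h-1)$. The only earlier proofs of Theorems A and B that I know are those in [CN].

The proof of Theorem A there uses (1) and two Lyndon–Hochschild–Serre spectral sequences, one restricted and one ordinary. It computes their $E_3$-pages, shows that a periodicity class survives, and rules out the higher differentials using ring generators. It then compares the resulting dimensions with (1). The proof of Theorem B is an induction on the rows of (1), comparing two filtrations of $R$ at each step.

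### What is new

The statements are due to Carlson and Nakano. The contribution of this note is the proofs.

* **Theorem A.** Both Lyndon–Hochschild–Serre spectral sequences, and all the analysis of them, are replaced by one formula: an ordinary cocycle $a+tb$ is lifted by a restricted cocycle of the form $\alpha+\tau\beta$. The given ring isomorphism is not assumed to respect the edge maps.
* **Theorem B.** The induction is replaced by the fact that the Koszul complex of a regular sequence is exact. This also gives the Poincaré duality theorem [CN, Theorem 3.2], for which [CN] refers to an adaptation of Benson–Carlson duality.
* **Prerequisites.** Neither proof uses the identification of the cohomological spectrum with the restricted nullcone, which both original proofs invoke. No result of [CN] is assumed.

We keep one idea from [CN], the nilpotence argument in Step 2 of Section 3. Section 5 is not needed for either theorem. It gives a short proof that the Cohen–Macaulay property can fail for every $p\geq 3$.

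## 2. The edge maps

We record the formal consequences of (1). Since $E_2$ is a finitely generated $S$-module, so is $R$. Since $E_2^{1,1}=0$, the image of $V$ in $R^2$ is the kernel of $\rho\colon R^2\to L^2$.

**Lemma 1.**

1. *The map $S\to R$ is injective.*
2. *The sequence (1) collapses at $E_2$ if and only if $\rho$ is onto. In that case $R\cong S\otimes L$ as $S$-modules, so $R$ is Cohen–Macaulay.*

*Proof.* 1. A nonzero homogeneous element of $S_{\mathfrak g}$ has nonzero restriction to some line in $\mathfrak g$, and every line is a restricted subalgebra. By naturality we may assume $\dim\mathfrak g=1$. Then $R=H^*(k[x]/(x^p),k)$ and $E_2$ both have dimension one in each total degree. So all differentials vanish, and the bottom edge map is injective.

2\. This is the Leray–Hirsch argument. The algebra $E_2$ is generated by its bottom row, which consists of permanent cycles, and its left column. So (1) collapses exactly when the left column survives, that is, when $\rho$ is onto. In that case choose a graded linear section $\sigma$ of $\rho$. The $S$-linear map
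$$S\otimes L\to R,\qquad s\otimes b\mapsto s\,\sigma(b),$$
induces the identification $E_2=E_\infty$ on associated graded spaces. It is therefore bijective. ∎

From now on we regard $S$ as a subring of $R$. Thus
$$V=\ker(\rho\colon R^2\to L^2),\quad\text{and no nonzero element of $V$ is nilpotent.}\tag{2}$$

## 3. Proof of Theorem A

By Lemma 1, it suffices to show that $\rho_{\mathfrak n}$ is onto.

We use the standard cochain algebras. Let $I_{\mathfrak g}$ be the augmentation ideal of $u(\mathfrak g)$. Then $R_{\mathfrak g}$ is the cohomology of the tensor algebra $C(\mathfrak g)=T(I_{\mathfrak g}^*)$, and $L_{\mathfrak g}$ is the cohomology of $\Lambda(\mathfrak g^*)$. The differentials are the graded derivations given in degree one by
$$\delta\varphi(x,y)=-\varphi(xy)\qquad\text{and}\qquad\delta\varphi(x,y)=-\varphi([x,y]),$$
respectively. Restriction $I_{\mathfrak g}^*\to\mathfrak g^*$ extends to a surjection of differential graded algebras
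$$r\colon C(\mathfrak g)\to\Lambda(\mathfrak g^*).$$
This is the usual antisymmetrization map, and it induces $\rho$ [CE, Ch. XIII]. By inflation we regard $C(\mathfrak m)$ and $\Lambda(\mathfrak m^*)$ as subalgebras of $C(\mathfrak n)$ and $\Lambda(\mathfrak n^*)$.

**Step 1: a copy of $L_{\mathfrak m}$ in $R_{\mathfrak m}$.** By hypothesis $R_{\mathfrak m}=P\otimes A$, for graded subalgebras $P\cong S_{\mathfrak m}$ and $A\cong L_{\mathfrak m}$. Elements of $A^2$ are nilpotent, so $V_{\mathfrak m}\cap A^2=0$ by (2). Comparing dimensions gives
$$R_{\mathfrak m}^2=V_{\mathfrak m}\oplus A^2.\tag{3}$$
Hence $V_{\mathfrak m}$ and $A$ generate $R_{\mathfrak m}$, and so $\rho(A)=\rho(R_{\mathfrak m})$.

The hypothesis also says that $R_{\mathfrak m}$ has the same dimensions as the $E_2$-page of (1). So (1) collapses for $\mathfrak m$, and $\rho(R_{\mathfrak m})=L_{\mathfrak m}$. Since $\dim A=\dim L_{\mathfrak m}<\infty$,
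$$\rho\colon A\to L_{\mathfrak m}\quad\text{is a ring isomorphism.}\tag{4}$$
(If the given isomorphism respects the edge maps, then (3) and (4) are immediate.)

**Step 2: the extension class lies in $A$.** Extend $z$ to a basis of $\mathfrak n$. Let $\tau\in I_{\mathfrak n}^*$ be the coefficient of the monomial $z$ in the resulting Poincaré–Birkhoff–Witt basis of $u(\mathfrak n)$. Since $z$ is central and $z^p=0$, we have $\tau(zI_{\mathfrak n})=0$.

It follows that $\delta\tau(x,y)=-\tau(xy)$ vanishes whenever $x$ or $y$ lies in $z\,u(\mathfrak n)$, which is the kernel of $I_{\mathfrak n}\to I_{\mathfrak m}$. Therefore
$$e=\delta\tau$$
is a cocycle in $C^2(\mathfrak m)$.

By (3), there is $v\in V_{\mathfrak m}$ with $v-[e]\in A^2$. This difference is nilpotent, and $[e]$ inflates to zero in $R_{\mathfrak n}$. So $v$ inflates to a nilpotent element of $V_{\mathfrak n}$. Since $V_{\mathfrak m}\to V_{\mathfrak n}$ is injective, (2) gives $v=0$. Thus $[e]\in A$.

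**Step 3: lifting cocycles.** Put $t=r(\tau)\in\mathfrak n^*$. Since $t(z)=1$,
$$\Lambda(\mathfrak n^*)=\Lambda(\mathfrak m^*)\oplus t\,\Lambda(\mathfrak m^*).$$
Let $c=a+tb$ be a homogeneous cocycle, with $a,b\in\Lambda(\mathfrak m^*)$. The equation
$$0=\delta c=\bigl(\delta a+r(e)\,b\bigr)-t\,\delta b$$
says that $b$ is a cocycle and that $\rho([e])\,[b]=0$ in $L_{\mathfrak m}$.

By (4), choose a cocycle $\beta\in C(\mathfrak m)$ with $[\beta]\in A$ and $\rho([\beta])=[b]$. Since $r$ is onto, we may change $\beta$ by a coboundary so that $r(\beta)=b$.

The product $[e][\beta]$ lies in $A$ and is killed by $\rho$, so it is zero by (4). Choose $\alpha\in C(\mathfrak m)$ with $\delta\alpha=-e\beta$, and put
$$\gamma=\alpha+\tau\beta\in C(\mathfrak n).$$
Then $\delta\gamma=\delta\alpha+e\beta=0$. Moreover $c-r(\gamma)=a-r(\alpha)$ is a cocycle in $\Lambda(\mathfrak m^*)$. Its class lifts to $R_{\mathfrak m}$ by (4), and hence to $R_{\mathfrak n}$ by inflation. So $[c]$ lies in the image of $\rho_{\mathfrak n}$. ∎

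**Remark.** Step 3 needs less than a ring isomorphism. The conclusion of Theorem A holds whenever $\rho_{\mathfrak m}$ is onto and maps the annihilator of $[e]$ onto the annihilator of $\rho([e])$.

## 4. Proof of Theorem B

By Lemma 1, it remains only to show that $\rho$ is onto when $R=R_{\mathfrak n}$ is Cohen–Macaulay. The formula for the Poincaré series then follows from $R\cong S\otimes L$.

We use two textbook facts [BH, §§1.6, 2.1]. A homogeneous system of parameters for a graded Cohen–Macaulay module is a regular sequence on it. The Koszul complex of a regular sequence has no homology in positive degrees. We apply these to $R$ as a module over its commutative subring $R^{\mathrm{even}}$.

Let $x_1,\dots,x_n$ be a basis of $\mathfrak n$. Then $Z=k[x_1^p,\dots,x_n^p]$ is a central polynomial Hopf subalgebra of $U(\mathfrak n)$. The algebra $U(\mathfrak n)$ is free over $Z$, and the quotient Hopf algebra is $u(\mathfrak n)$. This central extension has the usual multiplicative spectral sequence
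$$\widetilde E_2=R\otimes H^*(Z,k)=R\otimes\Lambda(y_1,\dots,y_n)\ \Longrightarrow\ L,$$
with each $y_i$ in bidegree $(0,1)$ and with bottom edge map $\rho$. See [CE, XVI.6] for the construction, [F] for this instance, and [LNZZ, §5] for a general treatment of the products.

By the five-term exact sequence and (2), the classes $d_2y_1,\dots,d_2y_n$ span
$$\ker(\rho\colon R^2\to L^2)=V.$$
Since $\dim V=n$, they form a basis of $V$. Since $R$ is finite over its polynomial subring $S$, they are a system of parameters, and hence a regular sequence.

Now $(\widetilde E_2,d_2)$ is the Koszul complex of this sequence. So $\widetilde E_3$ equals $R/VR$, concentrated in the bottom row. Therefore $\rho$ induces a ring isomorphism
$$R/VR\cong L.\tag{5}$$
In particular, $\rho$ is onto. ∎

**Corollary** ([CN, Theorem 3.2]). *If $R_{\mathfrak n}$ is Cohen–Macaulay and $n=\dim\mathfrak n$, then $R/VR$ satisfies Poincaré duality in dimension $n$. The Poincaré series $P_R$ of $R$ satisfies $P_R(1/t)=(-t)^nP_R(t)$.*

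*Proof.* Each $\operatorname{ad}x$ is nilpotent and so has trace zero. Hence $\delta$ vanishes on $\Lambda^{n-1}(\mathfrak n^*)$, and the wedge pairing makes the complex $\Lambda(\mathfrak n^*)$ self-dual. So $L$ satisfies Poincaré duality, and $f(1/t)=t^{-n}f(t)$. Now use (5) and $P_R(t)=f(t)/(1-t^2)^n$. ∎

## 5. Failure of the Cohen–Macaulay property

Carlson and Nakano also construct rings $R_{\mathfrak n}$ that are not Cohen–Macaulay, using spectral sequences and torus weights. Their two infinite families follow from one observation. It adapts the familiar fact from group cohomology that a class restricting to zero annihilates all transfers; compare [C].

**Proposition 2.** *Let $\mathfrak n=kx\ltimes\mathfrak a$ with $\mathfrak a$ abelian. If $R_{\mathfrak n}$ is Cohen–Macaulay, then $x^{p-1}$ acts as zero on $\Lambda(\mathfrak a^*)$.*

*Proof.* The module coinduced from the trivial $u(\mathfrak a)$-module is $M\cong k[x]/(x^p)$. Shapiro's lemma identifies $H^*(u(\mathfrak n),M)$ with $R_{\mathfrak a}$ as an $R_{\mathfrak n}$-module. Multiplication by $x$ on $M$ induces, up to sign, the usual action of $x$ on $R_{\mathfrak a}$.

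The endomorphism $x^{p-1}$ of $M$ factors through $M/xM=k$. So the action of $x^{p-1}$ on $R_{\mathfrak a}$ factors through an $R_{\mathfrak n}$-linear map $T\colon R_{\mathfrak a}\to R_{\mathfrak n}$.

Choose $0\ne X\in V_{\mathfrak n}$ restricting to zero on $\mathfrak a$. Then $X$ annihilates the image of $T$. But $X$ is part of a system of parameters, so it is not a zero divisor. Hence $T=0$. Thus $x^{p-1}$ kills $R_{\mathfrak a}$, and in particular the subalgebra $\Lambda(\mathfrak a^*)$ generated by $R_{\mathfrak a}^1$. ∎

Both families below have nilpotency class less than $p$, so they admit the zero $p$-map. In each, Proposition 2 shows that $R_{\mathfrak n}$ is not Cohen–Macaulay.

1. Let $\mathfrak a^*$ have basis $\eta_i,\xi_i$ for $1\le i\le p-1$, with $x\eta_i=\xi_i$ and $x\xi_i=0$. Then
$$x^{p-1}(\eta_1\cdots\eta_{p-1})=(p-1)!\,\xi_1\cdots\xi_{p-1}\ne0.$$
These are the algebras of [CN, Propositions 4.3 and 7.1].

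2. Let $\mathfrak a^*$ have basis $\eta_0,\dots,\eta_{m-1}$, where $(p+3)/2\le m<p$, with $x\eta_0=0$ and $x\eta_i=\eta_{i-1}$ for $i\geq1$. Put $q=(p-1)/2$. Then
$$x^{p-1}(\eta_{q+1}\eta_q)=\left[\binom{p-1}{q}-\binom{p-1}{q+1}\right]\eta_1\eta_0=2(-1)^q\,\eta_1\eta_0\ne0.$$
These are the algebras of [CN, Proposition 5.3 and Remark 5.6].

## References

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.

[C] J. F. Carlson, Depth and transfer maps in the cohomology of groups, *Math. Z.* 218 (1995), 461–468.

[CE] H. Cartan and S. Eilenberg, *Homological Algebra*, Princeton University Press, 1956.

[CN] J. F. Carlson and D. K. Nakano, On the structure of cohomology rings of $p$-nilpotent Lie algebras (unabridged version), arXiv:1305.6872.

[DNN] C. M. Drupieski, D. K. Nakano and N. V. Ngo, Cohomology for infinitesimal unipotent algebraic and quantum groups, *Transform. Groups* 17 (2012), 393–416.

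[F] R. Farnsteiner, Cohomology groups of reduced enveloping algebras, *Math. Z.* 206 (1991), 103–117.

[FP1] E. M. Friedlander and B. J. Parshall, Cohomology of infinitesimal and discrete groups, *Math. Ann.* 273 (1986), 353–374.

[FP2] E. M. Friedlander and B. J. Parshall, Geometry of $p$-unipotent Lie algebras, *J. Algebra* 109 (1987), 25–45.

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., American Mathematical Society, 2003.

[LNZZ] L. Liu, H. Nie, G. Zhou and R. Zhu, Ştefan spectral sequence for faithfully flat Hopf Galois extensions is multiplicative, arXiv:2608.20900.
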